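\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite quadratic constraint systems]%
{Finite quadratic constraint systems are soluble by radicals only by Ferrari's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Quadratic system, soluble by radicals, monodromy, minimally rigid graph.}


\begin{abstract}
We determine which systems of $n$ quadratic equations in $n$ unknowns, with generic constant terms and no solutions at infinity, are soluble by radicals. The other coefficients are arbitrary. Such a system is soluble if and only if it is linearly equivalent to a block triangular system in which each block has at most four unknowns and is either a single equation or can be solved as Ferrari solved the quartic, by factorising linear combinations of the equations. It is soluble by square roots if and only if it is linearly equivalent to a triangular system. We apply this to generic distance constraints in every dimension $d$. If a minimally rigid graph satisfies a finiteness condition on its flat realisations, and is soluble, then it contains a complete graph on at least $2d/3+1$ vertices, and on $d+1$ vertices when $d\le 3$. The condition holds for large families in each dimension, for all triangulated spheres in space, and for all minimally rigid graphs in the plane.
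\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of Computer Aided Design comes down to solving a square system of quadratic equations whose constant terms are dimensions chosen by the designer. The model problem is to place the vertices of a minimally rigid graph in $\R^d$ so that the edges have prescribed lengths. One would like a formula which is valid for all values of the dimensions. This leads one to treat them as indeterminates and to ask when the system is soluble by radicals.

For points in the plane Owen \cite{Owen} gave a solution scheme by square roots and conjectured that it could not be improved. Owen and Power \cite{OP} proved that $3$-connected minimally rigid graphs are non-soluble when they are planar, by contracting edges down to a six vertex graph whose Galois group was found by computer. They later reduced the non-planar case to graphs with no proper rigid subgraph \cite{OP2}. Jackson and Owen \cite{JO} extended the planar theorem to graphs with redundant edges, and Makhul, Schicho and Warren \cite{MSW} studied the Galois groups of graphs built from vertices of degree two.

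Behind the conjecture lies a more general expectation, described in the introduction to \cite{OP}. A system which cannot visibly be solved in steps of degree at most four should have no solution by radicals. The obstacle noted there is that constraint equations are very special: they are quadratic, and only their constant terms are generic. The multivariate Abel--Ruffini theorem of Esterov and Gusev \cite{EG} and Esterov \cite{Est} requires every coefficient to be generic. Ritt's theorem \cite{Ritt} requires only the constant term to be generic, but concerns one unknown.

We prove the expected statement for all quadratic systems with no solutions at infinity. Let $f_1,\dots,f_n$ be complex polynomials of degree two in $x_1,\dots,x_n$ and consider the system
\begin{equation}\label{E:system}
f_i(x)=c_i,\qquad 1\le i\le n,
\end{equation}
where the $c_i$ are indeterminates. We call the system \emph{finite} if the quadratic parts of the $f_i$ have no common zero other than $0$. It is \emph{soluble} if its solutions lie in a radical extension of $\C(c_1,\dots,c_n)$. It is \emph{block triangular} if the unknowns and the equations are divided into corresponding blocks of equal sizes, in such a way that no equation involves the unknowns of a later block.

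Recall that Ferrari's method intersects two conics by first finding, through a cubic equation, a combination of them which is a pair of lines. The following definition is the form that this takes in more unknowns.

\begin{defn}\label{D:ferrari}
Let $W$ be the linear span of $1,f_1,\dots,f_n$. A \emph{Ferrari curve} is an irreducible curve in the projective space $\PP(W)$ whose members are products of two polynomials of degree at most one and, together with $1$, span $W$. A \emph{Ferrari system} is a finite system which has a Ferrari curve of degree at most four.
\end{defn}

For example, if $p(t)=t^4+x_3t^3+x_2t^2+x_1t+1$ then the three non-constant coefficients of $p(t)p(-t)$ form a Ferrari system. Its curve is parametrised by $t^2$. The main theorem is as follows.

\begin{thm}\label{T:main}
A finite quadratic system is soluble by radicals if and only if linear changes of the unknowns and of the equations make it block triangular, with each block either a single equation or, for generic values of the earlier unknowns, a Ferrari system in at most four unknowns. It is soluble by square roots if and only if all the blocks can be taken to be single equations.
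\end{thm}

Thus a soluble finite system, however large, never needs more than four unknowns to be found together, nor an equation of degree more than four. Some hypothesis at infinity is necessary. The system $x_1^2+\dots+x_n^2=c_1$, $x_1x_i=c_i$ $(i\ge2)$ is soluble by square roots, but any first block for it has at least $n-1$ unknowns.

Distance equations do have solutions at infinity. However, near a realisation in $\R^d$ which lies in a hyperplane they reduce to a system of quadratic forms in the heights of the vertices. We call a graph \emph{flat-finite} if this system is finite (Definition \ref{D:flat}). Theorem \ref{T:main} then applies to it, and we deduce the following.

\begin{thm}\label{T:graphs}
Let $d\ge2$ and let $G$ be a flat-finite minimally rigid graph in $\R^d$ with more than $d$ vertices. If $G$ is soluble by radicals then it contains a complete graph on at least $2d/3+1$ vertices. If moreover $d\le3$, or if $G$ is soluble by square roots, then $G$ contains $K_{d+1}$.
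\end{thm}

\begin{cor}\label{C:families}
\textup{(i)} Let $d\ge2$. Suppose that the vertices of $G$ are divided into $d$ non-empty classes, not all singletons, so that the edges within each class form a spanning tree of that class and the edges between any two classes form a spanning tree of their union. If $G$ has no triangle then it is not soluble in $\R^d$.

\textup{(ii)} The graph of a triangulated sphere is soluble in $\R^3$ if and only if it is stacked, that is, built from a tetrahedron by subdividing faces.

\textup{(iii)} No $3$-connected minimally rigid graph with more than three vertices is soluble in the plane.
\end{cor}

Part (iii) is Owen's conjecture. For $d\ge3$ our results fall short of a classification of soluble graphs, in two respects. Theorem \ref{T:graphs} gives only a necessary condition, and some minimally rigid graphs, such as $K_{4,6}$ in $\R^3$, are not flat-finite.

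The proof of Theorem \ref{T:main} runs as follows. A soluble monodromy group has a local generator which moves at least half of the solutions. In Section \ref{S:rank} we show that all the solutions which collide at a general branch point are singular points of a single combination of the equations. By B\'ezout's theorem this combination has rank at most two, and so it factorises. In Section \ref{S:curves} we show that a curve of such combinations involves no more unknowns than it has independent equations, and that its degree is at most four. This gives the first block, and Section \ref{S:reduction} supplies the induction. The last two sections treat frameworks.

Two of the ideas have classical precedents. The use of the small number of fixed points in a primitive soluble group goes back to Zariski's work on curves \cite{Zar}. The linear space of solutions which share a stress is the main object in the theory of global rigidity of Gortler, Healy and Thurston \cite{GHT}. We also note that flat-finiteness is a complex form of second order rigidity \cite{CW}, and that the graphs in (i) are the minimal graphs with a strong rigid partition of type I in the sense of Krivelevich, Lew and Michaeli \cite{KLM}. The vertex splitting that we use for (ii) is due to Whiteley \cite{Whi}, and has been used to count realisations by Dewar, Nixon and Smith \cite{DNS}.

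\section{Constraint equations and monodromy}\label{S:prelim}

Let $f:\C^n\to\C^n$ be a polynomial map which is dominant, so that its Jacobian determinant $J$ is not identically zero. Outside a hypersurface of the target $f$ is a finite covering. Its monodromy group $\Gamma(f)$ acts transitively on a general fibre, and is the Galois group of the system $f(x)=c$ over $\C(c)$; see \cite{Har}. Hence the system is soluble by radicals exactly when $\Gamma(f)$ is soluble, and by square roots exactly when $\Gamma(f)$ is a $2$-group. Both properties pass to \emph{sections}, that is, to quotients of subgroups. Since all complex constants are allowed, a non-soluble system is also non-soluble over any smaller field of coefficients.

\begin{lma}\label{L:special}
\textup{(i)} Let $f=(f'(x'),f''(x',x''))$ be dominant and block triangular. Then $\Gamma(f')$ is a quotient of $\Gamma(f)$, and for generic $x'$ the group $\Gamma(f''(x',\cdot))$ is a section of $\Gamma(f)$.

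\textup{(ii)} Let $f_\eps$ depend polynomially on $\eps$, with $f_0$ dominant. Then $\Gamma(f_0)$ is a section of $\Gamma(f_\eps)$ for all small $\eps$.
\end{lma}

\begin{proof}
(i) The first assertion is clear. Over the slice on which $c'$ has a fixed generic value, the covering $f$ is the disjoint union of the coverings $f''(x',\cdot)$ with $f'(x')=c'$. The monodromy group over the slice is a subgroup of $\Gamma(f)$ and maps onto the group of each of these.

(ii) Choose finitely many loops which generate $\Gamma(f_0)$. The solutions for $f_0$ are simple along these loops. By the implicit function theorem they persist, and are permuted in the same way, when $\eps$ is small and the loops are moved slightly. Move the loops into the set over which $f_\eps$ is a covering. They then generate a subgroup of $\Gamma(f_\eps)$ which acts on the persisting solutions as $\Gamma(f_0)$.
\end{proof}

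Now let (\ref{E:system}) be a finite quadratic system. Then $f$ is a finite map of degree $2^n$. We identify a polynomial of degree at most two with its homogenisation in a new variable $h$, so that $1$ becomes $h^2$. Then $W$ is an $(n+1)$-dimensional space of quadratic forms on $\C^{n+1}$ with no common zero other than $0$. We call a form \emph{reducible} if it is a product of two linear forms, possibly proportional. Write $Z(V)$ for the common zero set of a space $V$ of forms.

In the rest of this section $W$ may be any $N$-dimensional space of quadratic forms on $\C^N$ with $Z(W)=\{0\}$.

\begin{lma}\label{L:codim}
For a subspace $V$ of $W$, every component of $Z(V)$ has codimension $\dim V$. In particular, if $V$ vanishes on a linear subspace of codimension $k$ then $\dim V\le k$.
\end{lma}

\begin{proof}
The codimension is at most $\dim V$. It cannot be smaller, because each component is a cone which is cut down to $\{0\}$ by $N-\dim V$ further equations.
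\end{proof}

\begin{defn}\label{D:closed}
A subspace $V$ of $W$ is \emph{closed} if its members are polynomials in a space $L$ of linear forms with $\dim L=\dim V$.
\end{defn}

In this case $Z(V)=L^\perp$. Indeed $Z(V)$ is invariant under translation by $L^\perp$, and by Lemma \ref{L:codim} it has the same dimension. So $V$ determines $L$, and is itself a finite system on $L^*$.

\begin{lma}\label{L:rigid}
The space $W$ has only finitely many closed subspaces.
\end{lma}

\begin{proof}
The pairs $(V,L)$ of a given dimension form a projective variety. Consider an analytic arc $(V_t,L_t)$ in it and a section $g_t\in V_t$. Since $g_t$ is a quadratic form in $L_t$, the derivative $\dot g_t$ vanishes on $L_t^\perp$. Also $\dot g_t\in W$, so Lemma \ref{L:codim} gives $\dot g_t\in V_t$. Thus $V_t$ is constant, and the variety is finite.
\end{proof}

\section{Combinations of small rank}\label{S:rank}

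The aim of this section is to prove the following.

\begin{prop}\label{P:rank}
Let $f$ be a soluble finite quadratic system. Then either $W$ contains the square of a linear form which is not a multiple of $h$, or $\PP(W)$ contains an irreducible curve of reducible forms.
\end{prop}

Since $f$ is a finite map, it is a covering outside the branch hypersurface $f(\{J=0\})$. Let $D$ be a component of this hypersurface and let $c$ be a general point of $D$. Let $\omega$ be a non-zero covector which annihilates the tangent space $T_cD$, and put
\[
g=\sum_i\omega_i(f_i-c_i).
\]
Let $\rho\ge1$ be the rank of the quadratic part of $g$, and let $\sigma$ be the monodromy of a small loop around $D$ at $c$.

\begin{lma}\label{L:inertia}
Every ramified point above $c$ is a singular zero of $g$, and $\sigma$ moves at most $2^{n+1-\rho}$ of the $2^n$ solutions.
\end{lma}

\begin{proof}
Let $x$ be a ramified point above $c$. As $c$ is general, the set $\{J=0\}$ coincides near $x$ with a smooth hypersurface $R$ which $f$ maps isomorphically onto a neighbourhood of $c$ in $D$. In suitable local coordinates $f$ is $(u_1^e,u_2,\dots,u_n)$ with $e\ge2$. Hence the image of $df_x$ is $T_cD$, and its kernel is spanned by a vector $v$ which is not tangent to $R$.

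It follows that $g(x)=0$ and $dg_x=0$. Let $K$ be the set of critical points of $g$. This is an affine subspace of codimension $\rho$, it contains $x$, and it lies in $\{J=0\}$.

We claim that $e=2$. The adjugate of $df_x$ is a non-zero multiple of $v\,\omega^T$, so the linear form $dJ_x$ is a non-zero multiple of $d^2g(v,\cdot)$. If this vanished then $v$ would be parallel to $K$, and therefore tangent to $R$. So $J$ has a simple zero along $R$, which proves the claim.

Thus $\sigma$ is a product of transpositions, one for each ramified point above $c$, and these points all lie in $K$. The polynomials $f_i-c_i$ have no common zero at infinity on $K$, and the same is then true of $n-\rho$ general combinations of them. By B\'ezout's theorem there are at most $2^{n-\rho}$ points of $K$ above $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:rank}]
Choose a partition of the solutions into at least two parts, invariant under $\Gamma(f)$, on which $\Gamma(f)$ acts primitively. A primitive soluble group has a regular abelian normal subgroup $A$. The fixed points of a non-identity element are then either absent or form a coset of a proper subgroup of $A$. So such an element moves at least half of the parts.

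The fundamental group of the complement of a hypersurface in $\C^n$ is generated by conjugates of small loops around its components. Hence there is a component $D$ for which $\sigma$ acts non-trivially on the parts. As the parts have equal sizes, $\sigma$ moves at least $2^{n-1}$ solutions. Lemma \ref{L:inertia} now gives $\rho\le2$.

In coordinates centred at a singular zero, $g$ is a quadratic form of rank $\rho$. If $\rho=1$ it is a square, as required. If $\rho=2$ it is reducible. In this case $g$ cannot remain constant, up to scale, as $c$ varies in $D$, because its critical set has codimension two while the ramified points above $D$ fill a hypersurface. So the reducible forms make up an infinite subvariety of $\PP(W)$.
\end{proof}

\section{Curves of reducible quadrics}\label{S:curves}

In this section $f$ is a finite quadratic system and $C\subseteq\PP(W)$ is an irreducible curve of reducible forms. Let $e$ be its degree, let $V\subseteq W$ be its linear span and let $s=\dim V\ge2$.

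We use the following standard facts \cite[Chapter III]{ACGH}. A general hyperplane of $V$ meets $C$ in $e$ distinct points which span it. The monodromy group of these points is the symmetric group $S_e$. Also $e\ge s-1$, with equality only if $C$ is a rational normal curve, and so isomorphic to $\PP^1$.

\begin{lma}\label{L:closed}
The space $V$ is closed.
\end{lma}

\begin{proof}
Let $x$ be a general point of $\C^{n+1}$ and let $V_x$ consist of the members of $V$ which vanish at $x$. Evaluation maps $\C^{n+1}$ onto $W^*$, so $V_x$ is a general hyperplane of $V$. It is therefore spanned by reducible forms, and $Z(V_x)$ is a union of linear subspaces. Let $\Lambda$ be a component which contains $x$. By Lemma \ref{L:codim} it has codimension $s-1$.

The restriction of $V$ to $\Lambda$ is one-dimensional. It is spanned by the restriction of a member of $C$, that is, by a product $\lambda\mu$ of non-zero linear forms on $\Lambda$. The kernels of $\lambda$ and $\mu$ lie in $Z(V)$ and have codimension $s$ in $\C^{n+1}$. So they are among the finitely many components of $Z(V)$.

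If the kernels were distinct then $\Lambda$ would be their sum. This would confine $x$ to a finite union of proper subspaces, which is not the case. So they are equal to a single component $B$, and every member of $V$ is constant on $x+B$. One such $B$ serves for a Zariski dense set of points $x$, and hence for all of them. The members of $V$ are thus polynomials in the $s$-dimensional space $L=B^\perp$.
\end{proof}

By a \emph{family of factors} we mean an irreducible curve of pairs $(g,\xi)\in C\times\PP(L)$ in which $\xi$ divides $g$.

\begin{lma}\label{L:factors}
\textup{(i)} A general member of $C$ is not a square.

\textup{(ii)} The forms $\xi$ in any family of factors span $L$.

\textup{(iii)} If $e=s-1$ then $C$ contains at least two squares.
\end{lma}

\begin{proof}
(i) An arc of squares $\xi_t^2$ would give two independent members $\xi^2$ and $\xi\dot\xi$ of $W$ which vanish on a hyperplane. This contradicts Lemma \ref{L:codim}.

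(ii) A family of factors maps onto $C$. So the common zeros of its forms $\xi$ lie in $Z(V)=L^\perp$.

(iii) Here $C\cong\PP^1$, and the choice of a factor defines a double cover of $C$. Suppose that it is reducible. Then the two factors give two maps $\PP^1\to\PP(L)$ whose degrees add up to $e=s-1$. But by (ii) each degree is at least $s-1$. So the double cover is irreducible, and its normalisation has at least two branch points. At each of these the two factors coincide.
\end{proof}

For $c\in\C^n$ let $V_c$ be the intersection of $V$ with the span of the polynomials $f_i-c_i$. The rule $c\mapsto V_c$ is a linear projection onto a dense set of hyperplanes of $V$. Its fibres are irreducible, so the monodromy group of $C\cap\PP(V_c)$, as $c$ varies, is still $S_e$.

\begin{lma}\label{L:symmetric}
If $s\ge3$ then $S_e$ is a quotient of $\Gamma(f)$.
\end{lma}

\begin{proof}
Let $c$ be general. Each of the $e$ forms $g$ in $C\cap\PP(V_c)$ has two distinct factors. Each solution of $f(x)=c$ is a zero of exactly one of them, since a zero of both would be a ramified point. In this way $g$ defines an unordered division of the solutions into two parts. It is enough to show that different forms give different divisions, for then a loop which fixes every solution also fixes every $g$.

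Suppose that two of the divisions agree. Since $S_e$ is doubly transitive they all agree. Each part then lies in a linear subspace of $Z(V_c)$. Now $V_c$ has exactly $2^{s-1}$ zeros in $\PP(L^*)$, so each part maps to a single one of them. It follows that the solutions map to at most two of these zeros.

On the other hand every zero $z\in\PP(L^*)$ of $V_c$ comes from a solution. Indeed the vectors of $\C^{n+1}$ which restrict to multiples of $z$ form a subspace of dimension $n+2-s$. On this subspace the forms $f_i-c_ih^2$ span a space of dimension at most $n+1-s$, so they have a common non-zero zero there. By finiteness it has $h\ne0$, and so it is a solution. Its restriction to $L$ is non-zero because $c$ is general. Hence $2^{s-1}\le2$, a contradiction.
\end{proof}

The last lemma of the section is Ferrari's method itself. We need it for coefficients in a field of rational functions, over which the curve is not assumed to be defined.

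\begin{lma}\label{L:solve}
Let $k$ be a field of characteristic zero. Let $f$ be a system in $n\le4$ unknowns, with coefficients in $k$, which is a Ferrari system over the algebraic closure of $k$. Then its solutions can be reached from $k(c)$ by successively solving equations of degree at most four.
\end{lma}

\begin{proof}
If $n\le2$ there are at most four solutions, so assume that $n\ge3$. We first show that there are at most four Ferrari curves. Let $C$ be one of them. The singular loci of its general members are linear subspaces of codimension two in $\PP^n$. They are not all equal, by Lemma \ref{L:codim}, because $s\ge n\ge3$. So they sweep out an irreducible hypersurface $R_C$ on which the Jacobian of $W$ vanishes.

The map $\C^{n+1}\to W^*$ is finite, so its differential has corank one at a general point of $R_C$. Only one member of $\PP(W)$ is singular at such a point, and therefore $R_C$ determines $C$. The Jacobian of $W$ is the product of $h$ and a form of degree $n$, and the factor $h$ corresponds to the constant member $h^2$. So there are at most $n$ Ferrari curves, and each is defined over an extension of $k$ of degree at most four.

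Take a Ferrari curve $C$ of degree at most four. Adjoin the coordinates of the at most four points of $C\cap\PP(V_c)$, and then the factors of these forms. The zero set of $V_c$ in $\PP^n$ has dimension at most one, by Lemma \ref{L:codim}. It is thus a union of points or lines which are defined over the field just constructed. Every solution lies on one of them, and is found from at most one more quadratic equation.
\end{proof}

\section{The reduction step}\label{S:reduction}

We can now split off a first block.

\begin{prop}\label{P:first}
Let $f$ be a soluble finite quadratic system. Then for some $m$ with $1\le m\le4$ there are $m$ independent combinations of the $f_i$ which are polynomials in only $m$ linear forms in $x$. Either $m=1$, or these combinations form a Ferrari system. If $\Gamma(f)$ is a $2$-group then we may take $m=1$.
\end{prop}

\begin{proof}
If $W$ contains a square other than a multiple of $h^2$ then we may take $m=1$. Suppose that it does not. By Proposition \ref{P:rank} there is a curve $C$ as in Section \ref{S:curves}. Lemma \ref{L:factors}(iii) shows that $e\ge s$. In particular $C$ is not a line, and $3\le s\le e$. By Lemma \ref{L:symmetric} the group $S_e$ is a quotient of $\Gamma(f)$. Hence $e\le4$, and $\Gamma(f)$ is not a $2$-group.

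By Lemma \ref{L:closed} the space $V$ is closed. If $h\in L$ then $h^2$ vanishes on $Z(V)$, so that $h^2\in V$ by Lemma \ref{L:codim}, and we put $m=s-1$. If $h\notin L$ then $h^2\notin V$, and we put $m=s$. In either case $V+\C h^2$ is a closed subspace of dimension $m+1$ whose space of linear forms contains $h$. On setting $h=1$ it gives a finite system of $m$ equations in $m$ unknowns, and $C$ is a Ferrari curve for this system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A system in the stated form is solved block by block using Lemma \ref{L:solve}, with $k$ the field generated by the earlier unknowns. Single equations need only square roots.

Conversely let $f$ be soluble. Suppose that some initial blocks have been found, possibly none, so that $f=(f'(x'),f''(x',x''))$. The quadratic parts in $x''$ of the equations $f''$ do not depend on $x'$. They span a space $W''$ with no common zero other than $0$. For generic $x'$ the system $f''(x',\cdot)$ is thus finite, and it is soluble by Lemma \ref{L:special}(i). Apply Proposition \ref{P:first} to it.

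The quadratic parts of the resulting $m$ combinations span a closed subspace of $W''$. By Lemma \ref{L:rigid} the same closed subspace, with the same space $L''$ of linear forms in $x''$, occurs for a Zariski dense set of $x'$. A combination of the $f''$ is determined by its quadratic part in $x''$, so the same $m$ combinations occur for all these $x'$.

The condition that these combinations involve $x''$ only through $L''$ is closed in $x'$, and so it holds identically. The condition that they form a Ferrari system is constructible in $x'$, and so it holds generically if $m>1$. We have therefore found the next block. If $\Gamma(f)$ is a $2$-group then so are its sections, and every block can be taken to have $m=1$.
\end{proof}

\section{Flat frameworks}\label{S:flat}

Let $G$ be a graph with vertices $1,\dots,n$, where $n\ge d$, and with $dn-\binom{d+1}{2}$ edges. For a function $p$ on the vertices and an edge $e=ij$ write $p_e=p_i-p_j$. The constraint equations of $G$ are
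\[
\langle p_e,p_e\rangle=c_e,\qquad p_i\in\C^d,
\]
with the standard bilinear form. We remove the isometries by \emph{pinning}: the $j$th coordinate of $p_i$ is set to zero whenever $i\le j\le d$. The system is then square, and $G$ is minimally rigid in $\R^d$ when it is dominant. We write $\Gamma(G)$ for its group and call $G$ \emph{soluble} if the system is.

Different orderings of the vertices give solutions which are related by square roots, so solubility does not depend on the ordering. If we list the vertices of a minimally rigid subgraph first, Lemma \ref{L:special}(i) shows that solubility passes to such subgraphs.

Let $u$ be a placement of the vertices which affinely spans $\C^{d-1}$. A \emph{stress} of $u$ is a weighting $\omega$ of the edges with $\sum_j\omega_{ij}(u_i-u_j)=0$ at each vertex $i$. The stresses form a space of dimension at least $n-d$, with equality exactly when $u$ is infinitesimally rigid in $\C^{d-1}$. To each stress associate the form
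\[
Q_\omega(z)=\sum_e\omega_ez_e^2,\qquad z\in\C^n.
\]
It is unchanged when an affine function of $u$ is added to $z$. So it is a quadratic form on the quotient $H_u$ of $\C^n$ by these functions, and $H_u$ has dimension $n-d$.

\begin{defn}\label{D:flat}
The graph $G$ is \emph{flat-finite} if, for some $u$, the stresses form a space of dimension $n-d$ and the forms $Q_\omega$ have no common zero in $H_u$ other than $0$. These forms are then the \emph{flat system} of $G$ at $u$.
\end{defn}

The condition is Zariski open in $u$, so it holds for generic $u$ if it holds at all.

\begin{prop}\label{P:flat}
A flat-finite graph $G$ is minimally rigid, and for generic $u$ the group of its flat system is a section of $\Gamma(G)$.
\end{prop}

\begin{proof}
After an isometry we may assume that $u$ is pinned in $\C^{d-1}$. Substitute $p=(u+\eps^2w,\eps z)$, where $w$ is pinned in $\C^{d-1}$ and $z_1=\dots=z_d=0$. The space of such $z$ is identified with $H_u$. For $\eps\ne0$ the constraint map of $G$ is equivalent, by affine changes of coordinates, to
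\[
f_\eps(w,z)=\bigl(2\langle u_e,w_e\rangle+z_e^2+\eps^2\langle w_e,w_e\rangle\bigr)_e .
\]
The linear map $w\mapsto(\langle u_e,w_e\rangle)_e$ is injective, and the annihilator of its image is the space of stresses. So $f_0$ is block triangular. Its first block is the flat system, and its second block is linear in $w$. Hence $f_0$ is dominant, and both parts of Lemma \ref{L:special} apply.
\end{proof}

The next three lemmas supply flat-finite graphs.

\begin{lma}\label{L:trees}
A graph which is a union of trees as in Corollary \ref{C:families}\textup{(i)} is flat-finite.
\end{lma}

\begin{proof}
There are $n-d$ edges within classes and $(d-1)n-\binom d2$ edges between them, which is the correct total. Let $u$ send the $d$ classes to the vertices of a simplex in $\C^{d-1}$. An edge within a class has $u_e=0$, and so is a stress by itself.

At any vertex the directions to the other $d-1$ classes are independent. So a stress on the remaining edges is in equilibrium on each of the bipartite trees separately, and it vanishes, as one sees by removing leaves. The flat system therefore consists of the $n-d$ squares $z_e^2$ for the edges within classes. A common zero is constant on each class, and so is an affine function of $u$.
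\end{proof}

Triangle-free graphs of this kind exist in every dimension. For odd $M\ge7$ take the vertices $(i,k)$ with $1\le i\le d$ and $1\le k\le M$. Join $(i,k)$ to $(i,k+1)$ for $k<M$. For $i<j$ join $(i,k)$ to $(j,k+1)$ and $(j,k+3)$, modulo $M$, and delete one edge from each of the resulting cycles of length $2M$.

A \emph{vertex split} replaces a vertex $v$ by two adjacent vertices $v,v'$. Both are joined to a chosen set of $d-1$ old neighbours of $v$, and each other old neighbour is joined to exactly one of them.

\begin{lma}\label{L:split}
A vertex split of a flat-finite graph is flat-finite.
\end{lma}

\begin{proof}
Take a generic $u$ for the old graph and put $u_{v'}=u_v$. The directions to the $d-1$ common neighbours are independent. So an infinitesimal flex gives $v$ and $v'$ the same velocity, and is a flex of the old graph. Thus the new placement is infinitesimally rigid.

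The edge $vv'$ is a stress, with form $(z_v-z_{v'})^2$. Every old stress lifts to a new one, by sharing its weights on the common edges so as to balance the forces at $v'$. When $z_v=z_{v'}$ the form of the lifted stress is the old form. So a common zero of the new forms is a common zero of the old ones.
\end{proof}

\begin{lma}\label{L:laman}
Every minimally rigid graph in the plane is flat-finite.
\end{lma}

\begin{proof}
Here $u$ is a scalar function, which we take to be injective. A vector $z$ is a common zero of the forms $Q_\omega$ exactly when there is a function $y$ with $z_e^2=u_ey_e$ for all edges. We use induction on Henneberg's construction \cite{TW}, starting from a single edge. Thus $G$ arises from a smaller minimally rigid graph $G'$ by adding a vertex $k$ which is joined to two vertices, or else is joined to three vertices $a,b,c$ while the edge $ab$ is deleted. Let $H=G-k$, which is connected, and let $u$ be generic on $H$.

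Suppose first that a common zero $z$ is an affine function of $u$ on $H$. We may take $z=0$ on $H$, and then $y=0$ on $H$. For two neighbours $a,b$ of $k$ we have $z_k^2=(u_k-u_a)y_k=(u_k-u_b)y_k$, so that $z_k=0$. This deals with the first move, in which $H=G'$.

For the second move it remains to exclude common zeros which are not affine on $H$. The stresses of $H$ form a hyperplane in those of $G'$. By Lemma \ref{L:codim} they have only finitely many non-affine common zeros $z$, up to scale and affine functions. Fix one, with its function $y$. Put $P_i=(u_i,z_i,y_i)$ and $N(u,z,y)=z^2-uy$. Since $G'$ is flat-finite, $N(P_a-P_b)\ne0$.

An extension to $k$ is a point $P$ with $N(P-P_i)=0$ for $i=a,b,c$. The first two conditions define a smooth conic in the plane which bisects $P_aP_b$. The third can hold on the whole conic only if the affine function $N(P-P_c)-N(P-P_a)$ vanishes on this plane. That would force $P_c$ to be $P_a$ or $P_b$. So there are finitely many points $P$, and we choose $u_k$ to avoid their first coordinates.
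\end{proof}

The graph $K_{4,6}$ is minimally rigid in $\R^3$ \cite{BR} but is not flat-finite. Let $\gamma(u)=\langle u,Au\rangle+\langle l,u\rangle+\gamma_0$, with $A$ symmetric, be a general conic through the four points $u_a$. Put $z_a=0$ at these vertices and $z_b=\sqrt{\gamma(u_b)}$ at the other six. Then $z_e^2=\langle u_e,y_e\rangle$, where $y_a=-Au_a$ and $y_b=Au_b+l$, and so every $Q_\omega$ vanishes at $z$.

\section{Flat-finite graphs without large cliques are non-soluble}\label{S:final}

One small graph must be treated separately.

\begin{lma}\label{L:octa}
The octahedron is not soluble in $\R^3$.
\end{lma}

\begin{proof}
The octahedron consists of two triangles $b_1b_2b_3$ and $p_1p_2p_3$, with $p_i$ joined to $b_j$ for $i\ne j$. By Lemma \ref{L:special}(i) we may fix a generic triangle $b_1b_2b_3$. There are complex orthogonal coordinates in which $b_j=\beta_je_j$, with $\beta_j\ne0$. Put $p_i=\eps x_i$. After affine changes the remaining nine equations have the left-hand sides
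\[
-2\beta_jx_{ij}+\eps\langle x_i,x_i\rangle\quad(i\ne j),\qquad \langle x_i-x_j,x_i-x_j\rangle\quad(i<j).
\]
At $\eps=0$ the first six determine the coordinates $x_{ij}$ with $i\neq j$, which we fix at generic values. With $t_i=x_{ii}$ the last three become, up to constants,
\[
f_{ij}=(t_i-x_{ji})^2+(t_j-x_{ij})^2 .
\]
This system is finite, and by Lemma \ref{L:special} it is enough to show that it is non-soluble.

Suppose that $\sum\omega_{ij}f_{ij}+\mathrm{const}$ is reducible, with $\omega\ne0$. Its quadratic part is diagonal, non-zero and of rank at most two. So $\omega_{ij}+\omega_{ik}=0$ for some ordering $i,j,k$ of the indices. The unknown $t_i$ then occurs only in the term $2\omega_{ij}(x_{ki}-x_{ji})t_i$. A reducible polynomial of degree two cannot depend on $t_i$ in this way unless the term vanishes. Hence $\omega_{ij}=\omega_{ik}=0$.

It follows that the only reducible members of $\PP(W)$ are $h^2$ and the three forms $f_{jk}$, which are not squares. Proposition \ref{P:rank} completes the proof.
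\end{proof}

\begin{proof}[Proof of Theorem \ref{T:graphs}]
Let $G$ be soluble. By Proposition \ref{P:flat} its flat system is soluble for generic $u$. The linear forms on $H_u$ are the affine dependencies of $u$, that is, the vectors $\xi$ with $\sum\xi_i=0$ and $\sum\xi_iu_i=0$. The form $Q_\omega$ has no term $z_iz_j$ when $i$ and $j$ are distinct and non-adjacent. So if $Q_\omega=\xi\eta$ then
\begin{equation}\label{E:nonedge}
\xi_i\eta_j+\xi_j\eta_i=0\qquad\text{for all non-adjacent } i\ne j .
\end{equation}

Suppose that for some generic $u$ there is a form $Q_\omega$ of rank one. Then it is a square $\xi^2$, and by (\ref{E:nonedge}) the support of $\xi$ is a clique. An affine dependency of generic points in $\C^{d-1}$ involves at least $d+1$ points, so $G$ contains $K_{d+1}$. By Proposition \ref{P:first} this case always occurs if $G$ is soluble by square roots.

Suppose now that for generic $u$ no $Q_\omega$ has rank one. Then the only reducible members of $W$ are multiples of $h^2$ and forms $Q_\omega$ of rank two. Proposition \ref{P:rank} gives a curve $C$ of such forms. Let $L$ be its space of linear forms, as in Section \ref{S:curves}, and let $S$ be the union of the supports of the members of $L$. By Lemma \ref{L:factors}(ii), both factors of a general member $\xi\eta$ of $C$ have support exactly $S$.

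Put $r_i=\xi_i/\eta_i\ne0$ for $i\in S$. By (\ref{E:nonedge}), two vertices of $S$ are adjacent unless $r_i=-r_j$. Let $t$ be the number of distinct values of $r_i^2$. For each such value keep the larger of the two sets of vertices on which $r_i$ is one of its square roots. The vertices kept form a clique, whose size $k$ satisfies
\[
k\ge t,\qquad 2k\ge|S| .
\]

We now count parameters. There are finitely many possibilities for $S$ and for the pattern of equalities $r_i=\pm r_j$. So a single pattern occurs, in a one-parameter family, for each $u$ in a Zariski dense set. Consider the pairs of non-proportional vectors $\xi,\eta$, each taken up to scale, which have this pattern and have coordinate sum zero. The ratios $r_i$ depend on $t-1$ parameters, up to scale. Given the ratios, $\eta$ satisfies the two independent conditions $\sum\eta_i=\sum r_i\eta_i=0$, and so depends on $|S|-3$ parameters. Each pair imposes $2(d-1)$ independent linear conditions on $u$. Therefore
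\[
(t-1)+(|S|-3)-2(d-1)\ge1,
\]
and so $3k\ge|S|+t\ge2d+3$. This is the first assertion.

For $d=2$ it gives a triangle. For $d=3$, if $G$ contains no $K_4$ then $k=t=3$ and $|S|=6$. In this case $S$ consists of three pairs of vertices, and vertices in different pairs are adjacent. So $G$ contains an octahedron, contrary to Lemma \ref{L:octa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:families}]
(i) This follows from Lemma \ref{L:trees} and Theorem \ref{T:graphs}, since $2d/3+1>2$.

(ii) A stacked sphere is solved by adding vertices of degree three, which needs only square roots. If a triangulated sphere is not stacked, then cutting it along all its separating triangles leaves a piece which has more than four vertices and no separating triangle. This piece is a subgraph, is itself a triangulated sphere, and contains no $K_4$. Every triangulated sphere arises from $K_4$ by vertex splits \cite{Whi}. Also $K_4$ is flat-finite, by Lemma \ref{L:trees}. So the piece is flat-finite, by Lemma \ref{L:split}, and it is non-soluble by Theorem \ref{T:graphs}.

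(iii) A minimally rigid graph in the plane with more than three vertices is \emph{basic} if it has no proper minimally rigid subgraph on three or more vertices. Owen and Power \cite[Theorem 1]{OP2} proved that if no basic graph is soluble then no $3$-connected minimally rigid graph with more than three vertices is soluble. Solubility is understood there, and in (iii), over the field generated by the dimensions. A basic graph has no triangle, so it is non-soluble by Lemma \ref{L:laman} and Theorem \ref{T:graphs}.
\end{proof}

\end{document}
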